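# Global convergence of iterative estimating equations at the optimal sample size and rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Luan and Wang proved that, in fixed dimension and from a consistent start, iterative estimating equations (IEE) converge linearly with probability tending to one. They asked whether IEE converges from every start. We show that the answer is yes for their matrix covariance update and no for their componentwise update.

For linear models our result is nonasymptotic and needs no condition on the design beyond full rank. For example, with $p$ coefficients, $b$ visits and $n$ balanced Gaussian subjects, $n\ge C(p+b)$ suffices for global convergence, and the contraction factor is at most $C(p+b)/n$. Both bounds are optimal up to constants. For nonlinear means in fixed dimension we prove global convergence and improve the contraction factor from $o_P(1)$ to the sharp order $O_P(1/n)$.

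## 1. Setting and previous results

We observe independent vectors $Y_i=\mu_i(\beta_0)+\varepsilon_i$, $1\le i\le n$, with $\beta_0\in\mathbb R^p$ and $\mathbb E\varepsilon_i=0$. Covariates are fixed, or conditioned on.

The subjects form known classes $I_1,\dots,I_L$. The $n_l$ subjects in class $l$ are seen at the same $b_l$ visits and have the same unknown covariance matrix $\Sigma_l\succ0$. Put
$$m=\min_l n_l,\qquad b=\max_l b_l,\qquad e_i(\beta)=Y_i-\mu_i(\beta).$$

Given $\beta$, IEE [9] first estimates the covariances in one of two ways.

* The **matrix update** [9, (3.3)] estimates $\Sigma_l$ by $S_l(\beta)=n_l^{-1}\sum_{i\in I_l}e_i(\beta)e_i(\beta)'$.
* The **componentwise update** [9, (3.2)] allows an entry $v_r$, the covariance of visits $j$ and $k$, to be shared by a union of classes $G_r$. It uses $\hat v_r(\beta)=|G_r|^{-1}\sum_{i\in G_r}e_{ij}(\beta)e_{ik}(\beta)$.

The two updates coincide when no entry is shared, for instance for balanced data ($L=1$).

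With $W_l$ the inverses of the estimated matrices, IEE then solves
$$\sum_l\sum_{i\in I_l}\dot\mu_i(\gamma)'W_l\,e_i(\gamma)=0. \tag{1}$$
This is the stationarity equation of $Q_W(\gamma)=\sum_l\sum_{i\in I_l}e_i(\gamma)'W_le_i(\gamma)$. Call the solution $T(\beta)$. The iteration is $\beta^{(k+1)}=T(\beta^{(k)})$.

### Previous results

*IEE.* Theorem 1 of [9] assumes that $p,b,L$ are bounded and starts from the working-independence estimator. It gives linear convergence with any fixed factor in $(0,1)$, with probability tending to one. It gives no sample size and no order for the factor. Section 8 of [9] poses global convergence as an open question.

*Likelihood theory.* For linear means and the matrix update, IEE alternately maximizes the Gaussian likelihood, and its accumulation points are stationary (Oberhofer and Kmenta [12]). This likelihood can be multimodal. In fixed dimension, the probability of multimodality is known to vanish for bivariate seemingly unrelated regressions (Drton and Richardson [5]) and for the Behrens–Fisher problem (Drton [4]; Buot, Hoşten and Richards [1]).

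*Finite samples.* Jain and Tewari [8] and Chen and Banerjee [2] treat one class and a random sub-Gaussian design, with fresh data at each iteration. Chen and Banerjee [3] remove the resampling, and allow an arbitrary start at the price of a worse error bound. These results bound the distance to $\beta_0$ up to a statistical error. They do not show that the iterates converge. They also cover structured coefficients, which we do not consider.

*Local rates.* Smyth [14] relates the local rate of alternating likelihood maximization to the correlation between the parameter blocks. This suggests a factor of order $1/n$ in the fixed-dimensional likelihood case, and the same orthogonality underlies our local estimates. Hansen and Lee [7] give a contraction argument for iterated GMM.

To my knowledge, no earlier result gives global convergence, or uniqueness of the stationary point, for arbitrary designs at a sample size linear in $p+b$.

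## 2. Results

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms, and $\langle A,B\rangle=\operatorname{tr}(A'B)$.

### Linear models

Let $\mu_i(\beta)=X_i\beta$, where the stacked design has rank $p$. Define
$$\|\delta\|_*^2=\sum_l\sum_{i\in I_l}\delta'X_i'\Sigma_l^{-1}X_i\delta,\qquad \nu=\sum_l n_lb_l,\qquad \xi_i=\Sigma_l^{-1/2}\varepsilon_i\quad(i\in I_l).$$
In this norm, generalized least squares with known covariances has mean squared error $p$.

Fix $t\ge1$ and put $d_0=p+b+t+\log L$. We allow three error conditions, each with its own dimension parameter $d$.

**(LS)** Each $\xi_i$ satisfies the log-Sobolev inequality $\operatorname{Ent}(f^2)\le2\sigma^2\mathbb E|\nabla f|^2$. Put
$$d=d_0+\kappa,$$
where $\kappa=0$ if each $\xi_i$ has the same law as $-\xi_i$, and $\kappa=\sum_l b_l^2/n_l$ otherwise. This case includes Gaussian vectors, their Lipschitz images, and strongly log-concave vectors.

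**(SG)** $\mathbb E\exp(w'\xi_i)\le\exp(\sigma^2|w|^2/2)$ for all $w$. Put
$$d=d_0\Big(1+\sum_l b_l(b_l+t+\log L)/n_l\Big).$$

**(M4)** $\mathbb E(w'\xi_i)^4\le\sigma^4|w|^4$ for all $w$. Put $d=e^tp\sum_l b_l^2$.

**Theorem 1.** *Use the matrix update, and assume (LS), (SG) or (M4). There is a constant $C$, depending only on $\sigma$, such that if $\rho:=Cd/m\le1/2$, then the following hold with probability at least $1-8e^{-t}$.*

1. *Every $S_l(\beta)$, $\beta\in\mathbb R^p$, is positive definite. The map $T$ has exactly one fixed point $\hat\beta$. It is the only stationary point of the profile Gaussian likelihood, and is its global maximizer.*
2. *For every start $\beta^{(0)}\in\mathbb R^p$ there is an integer*
$$k_0\le1+\frac{4\nu}{m}\log\Big(1+\frac{2\|\beta^{(0)}-\beta_0\|_*^2}{\nu}\Big)$$
*such that $\|\beta^{(k_0)}-\hat\beta\|_*^2\le Cd$ and*
$$\|\beta^{(k+1)}-\hat\beta\|_*\le\rho\,\|\beta^{(k)}-\hat\beta\|_*\qquad(k\ge k_0).$$
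3. *$\|\hat\beta-\beta_0\|_*^2\le Cd$. Under (LS), $\|\hat\beta-\beta_0\|_*^2\le C(p+t+\kappa)$.*

The constant does not depend on the design or on the $\Sigma_l$. One event covers all starts, so the start may depend on the data.

For bounded $L$ and $t$, the condition under (LS) is $m\gtrsim p+b$, and the factor is $O((p+b)/m)$. The same holds under (SG) when $b^2\le m$. For symmetric (LS) errors and fixed $p,b$, there may be of order $n/\log n$ covariance classes, whereas [9] requires a bounded number.

**Proposition 2 (optimality).** *Let $L=1$, $b\ge2$ and $n\ge p$, with $N(0,I)$ errors. There is a full-rank design with the following properties.*

1. *If $n<p+b$, then almost surely $S_1(\beta)$ is singular for some $\beta$, and the likelihood is unbounded.*
2. *If $n\ge p+b$ and IEE starts at ordinary least squares, then with probability at least $0.9$,*
$$\lim_{k\to\infty}\|\beta^{(k)}-\hat\beta\|_*^{1/k}\ge c(p+b)/n,$$
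*where $c>0$ is an absolute constant.*

### Nonlinear means

We use the following fixed-design forms of assumptions A1, A2′, A5 and A6 of [9]. For the matrix update, the sets $G_r$ are the classes.

**(N1)** The numbers $p,b,L$, the matrices $\Sigma_l$ and the pattern of shared entries are fixed. The moments $\mathbb E|\varepsilon_i|^4$ are bounded, and $g:=\min_r|G_r|\to\infty$.

**(N2)** On a fixed ball around $\beta_0$, the $\mu_i$ have continuous, uniformly bounded derivatives of orders one to three. Also,
$$\liminf_n\lambda_{\min}\Big(n^{-1}\sum_i\dot\mu_i(\beta_0)'\dot\mu_i(\beta_0)\Big)>0.$$

For global convergence we add one more condition. Put $\Delta(\beta)=\sum_i|\mu_i(\beta)-\mu_i(\beta_0)|^2$.

**(N3)** For each $\eta>0$, $\liminf_n n^{-1}\inf_{|\beta-\beta_0|\ge\eta}\Delta(\beta)>0$. Also $g/n^{2/3}\to\infty$, and the classes
$$\mathcal F_l=\{i\mapsto w'(\mu_i(\beta)-\mu_i(\beta_0)):\ w\in\mathbb R^{b_l},\ \beta\in\mathbb R^p\}$$
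of functions on $I_l$ have bounded VC-subgraph dimension.

The VC condition holds for the identity, log, logit and complementary log-log links. These families are definable in the real exponential field, which is o-minimal [18], and definable families in an o-minimal structure are VC classes [10].

**Theorem 3.** *Assume (N1) and (N2). There are $A_n=O_P(1)$ and $\hat\beta=\beta_0+O_P(n^{-1/2})$ for which the following hold with probability tending to one.*

1. *Suppose, as in [9], that (1) has a unique root for positive definite weights, and start at the working-independence estimator. For either update,*
$$|\beta^{(k+1)}-\hat\beta|\le\frac{A_n}{n}\,|\beta^{(k)}-\hat\beta| \tag{2}$$
*for all $k\ge0$.*
2. *Instead of uniqueness, assume (N3). Let the regression step return a global minimizer of $Q_W$ if one exists, and otherwise any point whose value is within $1$ of the infimum. Use either the matrix update, or the componentwise update with eigenvalues below $\lambda_0$ raised to $\lambda_0$, for a fixed $0<\lambda_0<\min_l\lambda_{\min}(\Sigma_l)$. Then, simultaneously for all starts, (2) holds for every $k\ge2+\log_2(1+\Delta(\beta^{(0)})/g)$.*

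In part 1, the order $1/n$ holds however slowly the smallest $G_r$ grows. By Proposition 2 it cannot be improved. The third derivatives and the eigenvalue bound in (N2) are the conditions that [9] uses for its efficiency theorem. In the linear case they follow from the hypotheses of its Corollary 1. Its assumption A4 is not needed.

In both theorems, the covariance iterates are smooth functions of $\beta^{(k)}$ near $\hat\beta$, so they converge at least as fast.

The eigenvalue floor in part 2 cannot be omitted.

**Proposition 4 (failure of the componentwise update).** *For every $n$ divisible by 4 there is a Gaussian linear model with $p=1$ and $b=L=2$ in which, with probability greater than $0.27$, componentwise IEE satisfies $|\beta^{(k)}|\to\infty$ whenever $|\beta^{(0)}|$ is sufficiently large. These models satisfy the hypotheses of Corollary 1 of [9].*

## 3. The deterministic part of Theorem 1

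Write $\delta=\beta-\beta_0$ and regard $T$ as a map of $\delta$. Let $E_l$ and $D_l(\delta)$ be the $b_l\times n_l$ matrices with columns $\xi_i$ and $\Sigma_l^{-1/2}X_i\delta$. Put
$$R_l(\delta)=E_l-D_l(\delta),\qquad W_l(\delta)=\big(R_l(\delta)R_l(\delta)'/n_l\big)^{-1}.$$
The normal equations are
$$\sum_l\langle W_l(\delta)R_l(T\delta),D_l(u)\rangle=0\qquad(u\in\mathbb R^p). \tag{3}$$
They are unchanged if $E_l$ and $D_l$ are multiplied on the left by the same invertible matrix.

Let $S_l^0=E_lE_l'/n_l$. For $a>0$, consider three conditions.

**(C1)** $\|S_l^0-I\|\le1/2$ for all $l$.

**(C2)** $|E_lD_l(\delta)'w|\le\sqrt a\,|D_l(\delta)'w|$ for all $l,\delta,w$.

**(C3)** For all $\delta$ and all $b_l\times b_l$ matrices $H_l$, with $r=\sum_l\operatorname{rank}H_l$,
$$\Big|\sum_l\langle(S_l^0)^{-1}E_l,(I-H_l)D_l(\delta)\rangle\Big|\le\sqrt{a(1+r)}\,\Big(\sum_l\|(I-H_l)D_l(\delta)\|_F^2\Big)^{1/2}.$$

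Condition (C3) lets us remove the directions in which the current residuals are large, at a cost governed by their number. A log-determinant potential will then decrease by more than this cost.

**Proposition 5.** *Suppose that $S_l^0=I$ for all $l$, that (C2) and (C3) hold, and that $m\ge7000a$. Put*
$$\|\delta\|_\circ^2=\sum_l\|D_l(\delta)\|_F^2,\qquad \mathcal B=\{\delta:\|\delta\|_\circ^2\le108a\}.$$
*Then every $W_l(\delta)$ exists. The map $T$ sends $\mathcal B$ into itself and is $3456a/m$-Lipschitz there in $\|\cdot\|_\circ$. The orbit of any $\delta$ enters $\mathcal B$ within $1+(4\nu/m)\log(1+\|\delta\|_\circ^2/\nu)$ steps.*

**Proof.** By (C2), for every matrix $M$ with $b_l$ columns,
$$\|E_l(MD_l(u))'\|\le\sqrt a\,\|MD_l(u)\|,\qquad \|E_l(MD_l(u))'\|_F\le\sqrt a\,\|MD_l(u)\|_F. \tag{4}$$

*Step 1: the weights.* Fix $\delta$ and a class, and suppress $l$ on matrices. Set
$$D=D_l(\delta),\qquad B=DD'/n_l,\qquad N=(I+B)^{-1/2},\qquad \phi_l=\operatorname{tr}\big(B(I+B)^{-1}\big).$$
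Then $\|ND\|^2\le n_l$ and $\|ND\|_F^2=n_l\phi_l$. Moreover,
$$N(RR'/n_l)N=I-A,\qquad A=N(ED'+DE')N/n_l.$$
By (4), $\|A\|\le2\sqrt{a/n_l}\le1/2$ and $\|A\|_F\le\sqrt{\phi_l}/2$. Hence $W$ exists, and
$$W=N(I-A)^{-1}N,\qquad \tfrac23N^2\preceq W\preceq2N^2. \tag{5}$$

Let $\Pi$ project onto the eigenvectors of $B$ with eigenvalue greater than 1. Then $\operatorname{rank}\Pi\le2\phi_l$ and $I-\Pi\preceq2N^2$. Write
$$W=(I-\Pi)+MN,\qquad M=N(I-A)^{-1}A+\big[N-(I-\Pi)N^{-1}\big]. \tag{6}$$

The first term of $M$ has Frobenius norm at most $\sqrt{\phi_l}$. At an eigenvalue $\lambda$ of $B$, the bracket has squared eigenvalue $\lambda^2/(1+\lambda)$ if $\lambda\le1$, and $1/(1+\lambda)$ if $\lambda>1$. In both cases this is at most $\lambda/(1+\lambda)$. Therefore $\|M\|_F\le2\sqrt{\phi_l}$.

*Step 2: one iteration.* Put
$$U_l=D_l(T\delta),\qquad x^2=\sum_l\|N_lU_l\|_F^2,\qquad \phi=\sum_l\phi_l.$$
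Take $u=T\delta$ in (3). By (5) and (6),
$$\tfrac23x^2\le\sum_l\langle U_l,W_lU_l\rangle=\sum_l\langle E_l,(I-\Pi_l)U_l\rangle+\sum_l\langle E_l,M_lN_lU_l\rangle.$$
By (C3), the first sum on the right is at most $\sqrt{a(1+2\phi)}\,\sqrt2\,x$. By (4), the second is at most
$$\sum_l\|M_l\|_F\,\|E_l(N_lU_l)'\|_F\le2\sqrt{a\phi}\,x.$$
Thus, for every $\delta\in\mathbb R^p$,
$$x^2\le36a(1+\phi). \tag{7}$$

*Step 3: entry into $\mathcal B$.* Define
$$\Psi(\delta)=\sum_ln_l\log\det\big(I+D_l(\delta)D_l(\delta)'/n_l\big).$$
Jensen's inequality gives $0\le\Psi(\delta)\le\nu\log(1+\|\delta\|_\circ^2/\nu)$. Concavity of $\log\det$ and (7) give
$$\Psi(T\delta)-\Psi(\delta)\le x^2-\sum_ln_l\phi_l\le36a(1+\phi)-m\phi.$$
If $\phi\ge1/2$, the right side is at most $(108a-m)\phi\le-m/4$. So within $4\Psi(\delta)/m$ steps the orbit reaches a point with $\phi<1/2$.

At such a point every $B_l\preceq I$, so (7) gives $\|T\delta\|_\circ^2\le2x^2\le108a$. This proves the entry bound. On $\mathcal B$ we have $\phi\le\|\delta\|_\circ^2/m<1/2$, so $\mathcal B$ is invariant.

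*Step 4: contraction.* On $\mathcal B$, (5) gives $I/3\preceq W_l\preceq2I$. For $\gamma\in\mathcal B$ and any $u$, (4) gives
$$\|R_l(\gamma)D_l(u)'\|_F\le(\sqrt a+\sqrt{108a})\|D_l(u)\|_F\le12\sqrt a\,\|D_l(u)\|_F. \tag{8}$$
Let dots denote derivatives at $\delta\in\mathcal B$ in direction $u$. Since
$$\dot W_l=W_l\big(R_l(\delta)D_l(u)'+D_l(u)R_l(\delta)'\big)W_l/n_l,$$
we have $\|\dot W_l\|_F\le96\sqrt a\,\|D_l(u)\|_F/m$.

Differentiate (3), test it against $\dot T$, and use (8) at $T\delta\in\mathcal B$:
$$\tfrac13\|\dot T\|_\circ^2\le\sum_l\langle W_lD_l(\dot T),D_l(\dot T)\rangle=\sum_l\langle\dot W_lR_l(T\delta),D_l(\dot T)\rangle\le\frac{1152a}{m}\|u\|_\circ\|\dot T\|_\circ.$$
As $\mathcal B$ is convex, the Lipschitz bound follows. ∎

## 4. The probabilistic part of Theorem 1

In this section $C,c>0$ depend only on $\sigma$. Call a random vector *$\sigma$-sub-Gaussian* if it satisfies the inequality in (SG). We use four standard results.

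* **Warren's bound [17].** A family of $h\ge q$ real polynomials of degree at most 3 in $q$ variables realizes at most $(12eh/q)^q$ sign vectors in $\{\pm1\}^h$.
* **Dudley's inequality [16, Theorem 8.1.6].** Let $Z$ be $\sigma$-sub-Gaussian, and let $\mathcal S$ be a subset of the unit sphere with covering numbers $\mathcal N(\eta)$. With probability at least $1-2e^{-s}$, for $s\ge1$,
$$\sup_{x\in\mathcal S}|\langle Z,x\rangle|\le C\Big(\int_0^2\sqrt{\log\mathcal N(\eta)}\,d\eta+\sqrt s\Big).$$
* **Sample covariances [16, Theorem 4.6.1].** Under (SG), if $b_l+s\le n_l$, then with probability at least $1-2e^{-s}$,
$$\|S_l^0-I\|\le C\sqrt{(b_l+s)/n_l}. \tag{9}$$
* **Tensorization and Herbst's argument [11, Chapter 5].** Under (LS), if $Z$ is a $\Lambda$-Lipschitz vector function of $(\xi_1,\dots,\xi_n)$, then $Z-\mathbb EZ$ is $\Lambda\sigma$-sub-Gaussian. In particular, (LS) implies the inequality in (SG).

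The next lemma uses Dudley's random separation argument [6]. Its covering bound also appears in [13, Lemma A.1]. We include the short proof.

**Lemma 6.** *Let $Z$ be $\sigma$-sub-Gaussian, and let $f$ be a polynomial map of degree at most 3 from $\mathbb R^q$ into the space of $Z$. For $s\ge1$, with probability at least $1-2e^{-s}$,*
$$|\langle Z,f(\theta)\rangle|\le C\sqrt{q+s}\,|f(\theta)|\qquad\text{for all }\theta.$$

**Proof.** Take $J\ge2$ unit vectors of the form $f(\theta)/|f(\theta)|$, pairwise at distance at least $\eta\in(0,2]$. A uniformly random hyperplane through 0 separates a given pair with probability at least $\eta/\pi$.

By a union bound, some $h=\max(q,\lceil2\pi\eta^{-1}\log J\rceil)$ hyperplanes give these vectors distinct strict sign vectors. The signs are those of $h$ polynomials in $\theta$ of degree at most 3. With $y=(\log J)/q$, Warren's bound gives
$$e^y\le12e(1+2\pi y/\eta)\le(48e\pi/\eta)\,e^{y/2}.$$
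Hence $\mathcal N(\eta)\le(410/\eta)^{2q}$. Apply Dudley's inequality. ∎

**Lemma 7.** *Under each of (LS), (SG) and (M4), if $m\ge Cd$, then (C1)–(C3) hold with $a=Cd$, with probability at least $1-8e^{-t}$.*

**Proof.** *Case (M4).* We have $\mathbb E\|S_l^0-I\|_F^2\le\sigma^4b_l^2/n_l$. By Markov's inequality, (C1) fails with probability at most $e^{-t}$.

Let $P_l$ project onto the span of all rows of all the matrices $D_l(\delta)$. Its rank is at most $pb_l$. So $\Gamma=\sum_l\|E_lP_l\|_F^2$ has mean at most $p\sum_lb_l^2$, and $\Gamma\le d$ with probability at least $1-e^{-t}$. Since $D_l(\delta)=D_l(\delta)P_l$, Cauchy–Schwarz gives (C2) and (C3) with $a=4d$.

*Bounds common to (SG) and (LS).* Use (9) with $s=t+\log L$ in every class. This gives (C1), except with probability $2e^{-t}$.

Next apply Lemma 6, with the same $s$, to $E_l$ and the cubic map $(v,w,\delta)\mapsto vw'D_l(\delta)$. This gives (C2) with $a=Cd_0$, except with probability $2e^{-t}$.

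Now let $(\bar Z_l)_l$ be any jointly $C$-sub-Gaussian family of $b_l\times n_l$ matrices. We claim that, except with probability $4e^{-t}$, for all $\delta$ and all $(H_l)$ of total rank $r$,
$$\Big|\sum_l\langle\bar Z_l,(I-H_l)D_l(\delta)\rangle\Big|\le C\sqrt{p+t+rd_0}\,\Big(\sum_l\|(I-H_l)D_l(\delta)\|_F^2\Big)^{1/2}. \tag{10}$$

To see this, fix ranks $r_l$ with sum $r$. There are at most $L^r$ choices. Write each $H_l$ as a product of a $b_l\times r_l$ matrix and an $r_l\times b_l$ matrix. Then $((I-H_l)D_l(\delta))_l$ is a map of degree at most 3 in at most $p+2br$ variables. Apply Lemma 6 with $s=t+r\log(2L)$. The failure probabilities sum to at most $2e^{-t}\sum_{r\ge0}2^{-r}=4e^{-t}$, proving (10).

*Case (SG).* Take $\bar Z_l=E_l$ in (10). The remaining terms of (C3) are bounded using (4), which needs only (C2):
$$|\langle((S_l^0)^{-1}-I)E_l,(I-H_l)D_l(\delta)\rangle|\le C\sqrt{d_0}\,\|(S_l^0)^{-1}-I\|_F\,\|(I-H_l)D_l(\delta)\|_F.$$
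By (9), $\|(S_l^0)^{-1}-I\|_F^2\le Cb_l(b_l+t+\log L)/n_l$. Summing with Cauchy–Schwarz proves (C3).

*Case (LS).* Let $\psi(x)=1/\max(x,1/4)$ and $Z_l=\psi(S_l^0)E_l$. On (C1), $Z_l=(S_l^0)^{-1}E_l$.

We first show that $E_l\mapsto Z_l$ is 4-Lipschitz in Frobenius norm. The scalar function $h(x)=x\psi(x^2/n_l)$ is 4-Lipschitz. For symmetric matrices $A,B$ with orthonormal eigenpairs $(\alpha_j,u_j)$ and $(\gamma_k,v_k)$,
$$\|h(A)-h(B)\|_F^2=\sum_{j,k}(h(\alpha_j)-h(\gamma_k))^2(u_j'v_k)^2\le16\|A-B\|_F^2.$$
The Lipschitz bound follows because
$$h\begin{pmatrix}0&E_l\\E_l'&0\end{pmatrix}=\begin{pmatrix}0&Z_l\\Z_l'&0\end{pmatrix}.$$

Thus (10) applies to $\bar Z_l=Z_l-\mathbb EZ_l$. To obtain (C3), it remains to show
$$\sum_l\|\mathbb EZ_l\|_F^2\le C\kappa. \tag{11}$$
For symmetric errors the mean vanishes, since $Z_l$ is odd in $E_l$.

In general, fix a column $\xi$ of $E_l$ and a unit vector $u$. Write $S=S_l^0$ and $S_-=S-\xi\xi'/n_l$. By independence, $\mathbb E[\psi(S_-)\xi]=0$. The event $\Omega=\{S_-\succeq I/4\}$ is independent of $\xi$. Applying (9) to the other columns gives $\mathbb P(\Omega^c)\le2e^{-cn_l}$.

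On $\Omega$, the Sherman–Morrison formula gives
$$|u'(\psi(S)-\psi(S_-))\xi|\le|u'S_-^{-1}\xi|\cdot4|\xi|^2/n_l.$$
Given $S_-$, the right side has expectation at most $16(\mathbb E|\xi|^4)^{1/2}/n_l\le Cb_l/n_l$. The contribution of $\Omega^c$ is at most $4\,\mathbb E|\xi|\,\mathbb P(\Omega^c)\le Cb_l/n_l$.

So each column of $\mathbb EZ_l$ has norm at most $Cb_l/n_l$. This proves (11). ∎

**Proof of Theorem 1.** Work on the event of Lemma 7. Multiply $E_l$ and $D_l$ on the left by $(S_l^0)^{-1/2}$. This leaves $T$ unchanged and makes the new $S_l^0$ equal to $I$.

By (C1), condition (C2) now holds with $2a$. So does (C3): apply its original form to $(S_l^0)^{1/2}H_l(S_l^0)^{-1/2}$, which has the same rank as $H_l$. Also
$$\tfrac12\|\delta\|_*^2\le\|\delta\|_\circ^2\le2\|\delta\|_*^2.$$

Proposition 5 and the contraction mapping theorem now give positive definiteness, a unique fixed point $\hat\delta$, part 2, and the first bound in part 3.

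Up to a constant, minus twice the profile log-likelihood is $F(\beta)=\sum_ln_l\log\det S_l(\beta)$. Its gradient is $-2\sum_l\sum_{i\in I_l}X_i'S_l(\beta)^{-1}e_i(\beta)$. So its stationary points are exactly the fixed points of $T$. By concavity and the definition of $T$,
$$F(T\beta)-F(\beta)\le\sum_ln_l\operatorname{tr}\big[S_l(\beta)^{-1}(S_l(T\beta)-S_l(\beta))\big]\le0.$$
Every orbit converges to $\hat\beta$, so $F(\hat\beta)\le F(\beta)$ for every $\beta$. This completes part 1.

Finally, $0\in\mathcal B$ and $T$ is $1/2$-Lipschitz there, so $\|\hat\delta\|_\circ\le2\|T(0)\|_\circ$. In the original coordinates, (3) gives
$$\|T(0)\|_\circ^2=\sum_l\langle(S_l^0)^{-1}E_l,D_l(T(0))\rangle.$$
Under (LS), (10) with $r=0$ and (11) bound the right side by $C\sqrt{p+t+\kappa}\,\|T(0)\|_*$. This completes part 3. ∎

## 5. Proof of Theorem 3

Throughout, statements hold with probability tending to one, and constants may depend on the quantities in (N1)–(N3).

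### The local rate

Let $\mathcal W$ be the set of weights $(W_l)$ with eigenvalues in $[\Lambda^{-1},\Lambda]$. The constant $\Lambda$ is large enough that the identity weights and $(\Sigma_l^{-1})$ are interior points.

For bounded deterministic $c_i$, Chebyshev's inequality gives $\sum_{i\in I_l}c_i\varepsilon_{ij}=O_P(\sqrt{n_l})$. The function $Q_W$ is linear in the finitely many entries of $W$. Hence, uniformly over $\mathcal W$,
$$|\nabla Q_W(\beta_0)|=O_P(\sqrt n),\qquad \nabla^2Q_W(\beta_0)\succeq2cnI.$$
By (N2), the Hessian is Lipschitz near $\beta_0$, with constant at most $C\sum_i(1+|\varepsilon_i|)\le C'n$.

Thus there is a fixed $\eta>0$ such that $\nabla^2Q_W\succeq cnI$ on $\{|\beta-\beta_0|\le\eta\}$ for all $W\in\mathcal W$. In this ball, $Q_W$ has a unique minimizer $\beta(W)$. It is interior, solves (1), and is continuously differentiable in $W$. Moreover, all these minimizers lie in a closed ball $\mathcal B_n$ around $\beta_0$ of radius $\eta_n=O_P(n^{-1/2})$.

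Uniformly on $\mathcal B_n$, $\hat v_r(\beta)\to v_r$ in probability. So the resulting weights $W(\beta)$ lie in the interior of $\mathcal W$, and any eigenvalue floor is inactive. The map $T_0(\beta)=\beta(W(\beta))$ therefore sends $\mathcal B_n$ into itself.

For each class and all indices $q,j,k$,
$$\sup_{\beta\in\mathcal B_n}\Big|\sum_{i\in I_l}\partial_q\mu_{ij}(\beta)\,e_{ik}(\beta)\Big|\le O_P(\sqrt{n_l})+C\eta_n\sum_{i\in I_l}(1+|\varepsilon_i|)=O_P(\sqrt{n_l}). \tag{12}$$
Each $G_r$ is a union of boundedly many classes, so (12) gives
$$\partial\hat v_r/\partial\beta=O_P(|G_r|^{-1/2}).$$

Only the weights of subjects in $G_r$ depend on $v_r$. The derivative of (1) in $v_r$ is therefore a combination, with bounded coefficients, of the sums (12) over classes in $G_r$. Implicit differentiation gives
$$\partial\beta(W)/\partial v_r=O_P(|G_r|^{1/2}/n).$$

The factors $|G_r|^{\pm1/2}$ cancel in the chain rule, so $\sup_{\mathcal B_n}\|\partial T_0/\partial\beta\|=O_P(1/n)$. Hence $T_0$ has a unique fixed point $\hat\beta\in\mathcal B_n$, and (2) holds along its orbits.

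Under the uniqueness assumption, the working-independence estimator lies in $\mathcal B_n$ and $T=T_0$ there. This proves part 1.

### Global convergence

Now let $E_l$ and $D_l(\beta)$ have columns $\varepsilon_i$ and $\mu_i(\beta)-\mu_i(\beta_0)$. Regard $f\in\mathcal F_l$ as a vector in $\mathbb R^{n_l}$. Put
$$\gamma_l=\sup_{f\in\mathcal F_l,\ |f|\le1}|E_lf|,\qquad \Gamma=\sum_l\gamma_l^2.$$
Since $\mathcal F_l$ is closed under scalar multiplication, $|E_lf|\le\gamma_l|f|$ on $\mathcal F_l$.

We claim that $\Gamma=O_P(n^{2/3})$. Normalize $|f|^2=n_l$, and let $f^\tau$ be $f$ truncated to $[-\tau,\tau]$. Truncation does not increase the VC-subgraph dimension. So the truncated class has covering numbers at most $(C/\epsilon)^C$ at radius $\epsilon\tau$, in $L^2$ of every probability measure [15, Theorem 2.6.7].

Symmetrize, condition on the errors, and apply Dudley's inequality with the measure whose weights are proportional to $\varepsilon_{ij}^2$. This gives $\mathbb E\sup_f|E_lf^\tau|\le C\tau\sqrt{n_l}$.

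At most $n_l/\tau^2$ entries of $f$ are truncated. By Hölder's inequality,
$$|E_l(f-f^\tau)|\le\Big(\sum_{i\in I_l}|\varepsilon_i|^4\Big)^{1/4}n_l^{1/2}\,(n_l/\tau^2)^{1/4}=O_P(n_l\tau^{-1/2}).$$
Taking $\tau=n_l^{1/3}$ proves the claim. In particular, $\Gamma=o_P(g)$.

Next we show that, for every $\beta$,
$$\frac{c}{1+\Delta(\beta)/g}\,I\preceq W_l(\beta)\preceq CI. \tag{13}$$
The lower bound follows from $|\hat v_r(\beta)|\le C+2\Delta(\beta)/g$. The upper bound is immediate when there is a floor. For the matrix update, take a unit vector $w$ and put $f=D_l(\beta)'w$. Then
$$n_lw'S_l(\beta)w=|E_l'w-f|^2\ge|E_l'w|^2-2\gamma_l|f|+|f|^2\ge|E_l'w|^2-\gamma_l^2\ge cn_l.$$

Let $W=W(\beta)$, and let $\beta^+$ be any point with $Q_W(\beta^+)\le Q_W(\beta_0)+1$. The next iterate is such a point. Put $x^2=\sum_l\|W_l^{1/2}D_l(\beta^+)\|_F^2$. Expanding $W_l$ in its eigenvectors and using Cauchy–Schwarz gives
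$$\langle W_lE_l,D_l(\beta^+)\rangle\le\gamma_l(\operatorname{tr}W_l)^{1/2}\|W_l^{1/2}D_l(\beta^+)\|_F.$$
Expanding $Q_W(\beta^+)$ therefore yields $x^2\le C\sqrt\Gamma\,x+1$. With (13),
$$\Delta(\beta^+)\le C(1+\Gamma)\big(1+\Delta(\beta)/g\big). \tag{14}$$

Since $C(1+\Gamma)\le g/2$, we obtain $\Delta(\beta^{(k)})/g\le1+2^{-k}\Delta(\beta^{(0)})/g$. Hence $\Delta(\beta^{(k)})\le2g$ once $k\ge\log_2(1+\Delta(\beta^{(0)})/g)$.

From then on, (13) puts the weights in $\mathcal W$, provided $\Lambda$ was chosen large enough. By (14), every point with $Q_W\le Q_W(\beta_0)+1$ has $\Delta=o_P(n)$. By (N3), all such points lie within $\eta$ of $\beta_0$. So the global minimizer exists and equals $\beta(W)\in\mathcal B_n$. All later steps follow $T_0$, which proves part 2. ∎

## 6. The two examples

**Proof of Proposition 2.** Let only the first visit depend on $\beta$, through an $n\times p$ design $Z$ of rank $p$. Let $y$ be the vector of first responses, and $G$ the $n\times(b-1)$ standard Gaussian matrix of the other responses. Write $P_Z,P_G$ for the projections onto the column spaces.

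If $n<p+b$, the columns of $Z$ and $G$ span $\mathbb R^n$ almost surely. So $y-Z\beta$ lies in the range of $G$ for some $\beta$. There $S_1(\beta)$ is singular, and the likelihood is unbounded in the covariance matrix.

If $n\ge p+b$, then $[Z,G,y]$ has full column rank almost surely. The block inverse formula for $S_1(\beta)$ gives
$$ZT(\beta)=P_Z\big(y-P_G(y-Z\beta)\big).$$
Thus $T$ is affine. On the range of $Z$, its linear part is the positive semidefinite map $P_ZP_GP_Z$. Almost surely its top eigenvalue $\rho_*=\|P_GP_Z\|^2$ lies in $(0,1)$.

Let $u$ be a unit top eigenvector. At the least squares start,
$$u'Z(\beta^{(0)}-\beta^{(1)})=\big((I-P_Z)P_Gu\big)'y.$$
The coefficient vector has squared length $\rho_*-\rho_*^2>0$ and is independent of $y$. So this quantity is almost surely nonzero, and the limit in the proposition equals $\rho_*$.

For a fixed unit vector $z$ in the range of $Z$ and a column $g_1$ of $G$,
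$$\rho_*\ge\max\big(|P_Gz|^2,\ |P_Zg_1|^2/|g_1|^2\big).$$
One of these two variables has the $\mathrm{Beta}(q/2,(n-q)/2)$ law, where $q=\max(p,b-1)\ge(p+b)/3$. It can be written as a ratio $\chi_q^2/\chi_n^2$. Now use $\mathbb P(\chi_n^2>20n)\le0.05$ and $\mathbb P(\chi_q^2<c'q)\le(ec')^{q/2}\le0.05$ for a small absolute constant $c'$. ∎

**Proof of Proposition 4.** Let $\beta_0=0$ and let all errors be independent $N(0,1)$.

Half of the subjects attend only visit 1 and have covariate 0. The others attend visits 1 and 2, with covariates $x_1=1$ and $x_2=(\sqrt3\pm1)/2$, each sign occurring equally often. The variance at visit 1 is shared by both classes. The covariates are bounded and $n^{-1}\sum_iX_i'X_i=1$, so Corollary 1 of [9] applies.

Let a bar denote the average over subjects with two visits, and put $s=\sqrt3/2$. Then $\overline{x_1^2}=\overline{x_2^2}=1$ and $\overline{x_1x_2}=s$. Define
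$$c_{11}=\overline{x_1\varepsilon_1},\qquad c_{22}=\overline{x_2\varepsilon_2},\qquad c_{12}=\tfrac12\,\overline{(x_1\varepsilon_2+x_2\varepsilon_1)}.$$
For fixed data, as $|\beta|\to\infty$,
$$\hat v_{11}=\tfrac12\beta^2-c_{11}\beta+O(1),\qquad \hat v_{22}=\beta^2-2c_{22}\beta+O(1),\qquad \hat v_{12}=s\beta^2-2c_{12}\beta+O(1).$$

For large $|\beta|$, the estimated $2\times2$ matrix is invertible but indefinite. Equation (1) gives
$$T(\beta)=\frac{\hat v_{22}c_{11}+\hat v_{11}c_{22}-2\hat v_{12}c_{12}}{\hat v_{22}+\hat v_{11}-2s\hat v_{12}}=\frac{\zeta_1\beta^2+O(|\beta|)}{-2\zeta_2\beta+O(1)},$$
where
$$\zeta_1=\overline{(x_1-sx_2)\varepsilon_1+(x_2/2-sx_1)\varepsilon_2},\qquad \zeta_2=\overline{(x_1/2-sx_2)\varepsilon_1+(x_2-sx_1)\varepsilon_2}.$$
The quadratic term of the denominator vanishes because $2s^2=3/2$.

The pair $(\zeta_1,\zeta_2)$ is centered Gaussian, with variances $1/n$ and correlation $1/2$. Hence $\zeta_1/\zeta_2$ is Cauchy with location $1/2$ and scale $\sqrt3/2$, and
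$$\mathbb P(|\zeta_1/\zeta_2|>2)=\frac16+\frac1\pi\arctan\frac{\sqrt3}{5}>0.27.$$
On this event, $|T(\beta)/\beta|$ tends to a limit greater than 1. Every orbit that starts sufficiently far out is therefore well defined and diverges geometrically. ∎
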